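\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\cA{{\cal A}}
\def\cO{{\cal O}}
\def\as{\alpha_{\rm s}}
\def\asb{\bar\alpha_{\rm s}}
\def\Li{{\rm Li}_2}

\title{The small-$x$ exponent of the CCFM equation\\ and its matching to the NLL kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The small-$x$ exponent is derived in closed form, through order $\asb^2$, for seven versions of the CCFM equation. The $(1-z)$ factor that was introduced in the form factor to slow the growth of $F_2$ turns out not to be a next-to-leading (NLL) effect: it changes the exponent by $-(\pi^{5/2}/3)\,\asb^{3/2}$. A common treatment of soft emissions produces the same term with the opposite sign. Starting from a version free of such terms, an angular-ordered equation with positive branching weights is constructed which reproduces the complete azimuthally averaged NLL BFKL kernel, including the running of the coupling.
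\end{abstract}

\section{Introduction}

This note concerns the relation between the CCFM \cite{CCFM} and BFKL \cite{BFKL} equations beyond leading logarithms of $x$. Salam \cite{talk} reported that a factor $(1-z)$ in the non-Sudakov form factor lowers the small-$x$ exponent $\omega$ of the CCFM equation enough for it to fit $F_2$. He regarded this as an arbitrary NLL choice, and left open the problem of building the full NLL kernel \cite{FL,CC} into the equation. The subsequent numerical study by Bottazzi, Marchesini, Salam and Scorletti \cite{BMSS98} quoted, for that choice,
\begin{equation}\label{eq:75}
 \omega=4\ln2\;\asb-(75\pm4)\,\asb^2+\cO(\asb^3)\,,\qquad \asb=\as N_c/\pi\,.
\end{equation}

Later work has established the leading-logarithmic equivalence of BFKL and CCFM final states \cite{Salam99}. It has examined individual subleading ingredients, such as the scale of the coupling, the finite parts of the splitting function and the kinematic constraint \cite{Smallx,DK}, and has given characteristic functions for simplified equations \cite{AI}. We are not aware of an analytic calculation of the NLL exponent of the CCFM equation itself, nor of a version matched to the NLL kernel.

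Both are given here. One finds that the series \eqref{eq:75} has the wrong form, and should read
\begin{equation}\label{eq:main}
 \omega=4\ln2\;\asb-\frac{\pi^{5/2}}{3}\,\asb^{3/2}+6.41\,\asb^2+\cO(\asb^{5/2})\,.
\end{equation}
The calculation also shows which versions of the equation are free of the half-integer power, and what must be added to them to obtain the NLL kernel.

\section{Angular ordering}

Let $\cA(x,k,p)$ be the unintegrated gluon density (multiplied by $x$), with $p$ fixing the maximum emission angle. A branching with momentum fraction $z$ emits a transverse momentum $q_t=(1-z)q$, and angular ordering requires $zq<p$. Until section~\ref{sec:nll} the coupling is fixed, and we write $a=\asb$. In differential form, with the collinear cutoff removed, the equation is
\begin{equation}\label{eq:ccfm}
 p\,\partial_p\cA(x,k,p)=2a\int_0^1 dz\left[\left(\frac{\Delta}{z}+\frac{\sigma\Delta^\eta}{1-z}\right)\overline{\cA(x/z,k',q)}-\frac{\sigma}{1-z}\,\cA(x,k,p)\right].
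\end{equation}
Here $q=p/z$, $k'=|\vec k+(1-z)\vec q\,|$, and the bar is an average over the azimuth of $\vec q$. The non-Sudakov form factor is
\begin{equation}\label{eq:ff}
 \ln\Delta=-a\int_z^1\frac{dz'}{z'}\int\frac{dq'^2}{q'^2}\,\Theta(k-Tq')\,\Theta(q'-z'q)\,.
\end{equation}

There are two choices to be made. The first is between $T=1$ and $T=1-z$, which we label $\tau=0$ and $\tau=1$. As in eq.~(2.3) of \cite{BMSS98}, the argument of $T$ is the integration variable $z'$. The second concerns soft emissions, whose Sudakov form factor gives the last term of \eqref{eq:ccfm}. They may be \emph{omitted} ($\sigma=0$), as in \cite{talk,BMSS98}. They may be \emph{added} to $\Delta/z$ ($\sigma=1$, $\eta=0$), as in \cite{KMS,JS}. Or they may be \emph{multiplied} by $\Delta$ ($\sigma=\eta=1$), as in \cite{Salam99}.

It is convenient to use
\[
 u=\ln\frac kp\,,\qquad v=\ln\frac kq\,,\qquad y=\ln\frac1z=u-v\,,
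\]
together with $u_+=\max(u,0)$, $\ln_+ t=(\ln t)_+$ and $\zeta_n=\zeta(n)$. Then
\[
 \Delta=\Delta_0\,e^{-\tau aD}\,,\qquad \Delta_0=e^{-au_+^2+av_+^2}\,,
\]
\begin{equation}\label{eq:D}
 D(z,q)=2\int_z^1\frac{dz'}{z'}\left[\ln_+\frac{k}{z'(1-z')q}-\ln_+\frac{k}{z'q}\right].
\end{equation}
The square bracket lies between $0$ and $-\ln(1-z')$. For $q<k$ it takes the latter value, so that $D=2\zeta_2-2\Li(z)$. What matters below is that this does not vanish at small $z$.

Following \cite{BMSS97}, one defines $\omega(\gamma)$ through the leading solution of the form
\begin{equation}\label{eq:ansatz}
 \cA=x^{-\omega}\,k^{2\gamma-2}\,G(u)\,,\qquad 0<\gamma<1\,,\qquad G(+\infty)=0\,.
\end{equation}
The asymptotic exponent is the minimum of $\omega(\gamma)$. As in that work, the existence of this solution is taken for granted. We derive its asymptotic expansion for $a\to0$ at fixed $\gamma$, using exact identities and power counting for the remainders. No claim is made about convergence.

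\section{A sum rule for the exponent}
\label{sec:sum}

Set $k=1$. We shall need the function $m_\gamma(q)=\overline{|\vec k+\vec q\,|^{2\gamma-2}}$ and its Mellin transform,
\[
 M_\gamma(s)=\int\frac{dq^2}{q^2}\,q^{2s}\,m_\gamma(q)=\frac{\Gamma(s)\,\Gamma(\gamma)\,\Gamma(1-\gamma-s)}{\Gamma(1-s)\,\Gamma(1-\gamma)\,\Gamma(\gamma+s)}\,,\qquad 0<{\rm Re}\,s<1-\gamma\,.
\]
Continued to $-1<{\rm Re}\,s<0$, this is the transform of $m_\gamma-1$. Near the origin,
\begin{equation}\label{eq:Mexp}
 M_\gamma(s)=\frac1s+\chi+\frac s2\,(\chi^2+\chi')+\dots\,,
\end{equation}
with $\chi=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$ the BFKL characteristic function. The integrals that follow can be done in closed form because
\begin{equation}\label{eq:MM}
 M_\gamma(s)\,M_{1-\gamma}(-s)=-1/s^2\,.
\end{equation}

Define
\[
 J_z(v)=2a\,\overline{k'^{\,2\gamma-2}\,G(v+\ln k')}\,,\qquad J=J_{z=0}\,,\qquad
 \rho(u)=\int_0^\infty dy\,e^{-\omega y}\Delta_0\,J(u-y)\,,
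\]
and normalise $G$ so that $\int\rho\,du=1$. Equation \eqref{eq:ccfm} becomes $-G'=\rho+E$, where $E$ is the sum of
\begin{align*}
 E_1&=\int_0^1\frac{dz}{z}\,z^\omega\Delta_0\,[J_z(v)-J(v)]\,,&
 E_2&=\int_0^1\frac{dz}{z}\,z^\omega(\Delta-\Delta_0)\,J_z(v)\,,\\
 E_3&=\sigma\!\int_0^1\!\frac{dz}{1-z}\,z^\omega\Delta^\eta\,[J_z(v)-2aG(v)]\,,&
 E_4&=2a\sigma\!\int_0^1\!\frac{dz}{1-z}\,[z^\omega\Delta^\eta G(v)-G(u)]\,.
\end{align*}
The approximation $(1-z)\to1$ without soft emissions is $E=0$. From its definition, $\rho$ satisfies
\begin{equation}\label{eq:rho}
 \rho'=J-(\omega+2au_+)\,\rho\,.
\end{equation}

Now integrate \eqref{eq:rho} over all $u$. In the integral of $J$, treat $\vec q$ as a complex number and substitute $r=-q/(1+q)$. This turns $|1+q|^{2\gamma-2}d^2q/|q|^2$ into $|1+r|^{-2\gamma}d^2r/|r|^2$, and the argument of $G$ into $\ln 1/|r|$. Hence
\begin{equation}\label{eq:intJ}
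 \int J\,du=a\int L'G\,du=a\int L\,(\rho+E)\,du\,,\qquad
 L(u)=\int_{p^2}^\infty\frac{dq^2}{q^2}\,m_{1-\gamma}(q)\,.
\end{equation}
With $\ell=L-2u_+-\chi$, one arrives at the exact relation
\begin{equation}\label{eq:sumrule}
 \omega=a\chi+a\int\ell\,\rho\,du+a\int L\,E\,du\,.
\end{equation}
For $E=0$ it is equivalent to eq.~(30) of \cite{BMSS97}. Note that $\ell=\cO(e^{-2u})$ for $u\to+\infty$, and $L=\cO(e^{2\gamma u})$ for $u\to-\infty$.

Two regions contribute to \eqref{eq:sumrule}. In the \emph{hard} region, $|u|\sim1$, one has $G\simeq1$ at lowest order. In the \emph{$k$-conserving} region, $u\sim a^{-1/2}$, one has the known form $G\simeq e^{-au^2}$ \cite{BMSS97,Salam99}. Inserting these in the definitions gives the following sizes:
\begin{center}
\begin{tabular}{lccc}
 & $\rho$ & $E_1,\ E_3$ & $E_2,\ E_4$\\ \hline
 hard & $a$ & $a$ & $a^2$\\
 $k$-conserving & $a^{1/2}$ & $a\,e^{-u}$ & $a^{3/2}$
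\end{tabular}
\end{center}
The factor $e^{-u}$ arises because recoil matters only for $q\gtrsim1$, that is for $z\lesssim p$. Similarly $J-2aG=\cO(ae^{-2u})$ at large $u$. Entries in the second row carry the Gaussian $e^{-au^2}$, times polynomials in $\sqrt a\,u$. Powers of $|u|$ at negative $u$ are made harmless by the exponential fall of $L$ and $\rho$. It follows from \eqref{eq:sumrule} that $\omega=a\chi+\cO(a^{3/2})$. In the hard region, moreover,
\[
 G=1-\int_{-\infty}^u\rho+\int_u^\infty E=1+\cO(a)\,.
\]

In the $k$-conserving region $G$ is needed to one further order in $\sqrt a$. Integrating \eqref{eq:rho} from $u>0$ to infinity gives, exactly,
\begin{equation}\label{eq:flux}
 -G'-(\omega+2au)\,G=E-\int_u^\infty du'\,\big[(\omega+2au')E+J-2aG\big]\,.
\end{equation}
The right-hand side is $\cO(ae^{-u})+\cO(a^{3/2})$, so that
\begin{equation}\label{eq:profile}
 G=e^{-\omega u-au_+^2}H(u)\,,\qquad H=1+\cO(a)\,,\qquad H'=\cO(ae^{-u})+\cO(a^{3/2})\,.
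\end{equation}
This also confirms the lowest-order form used in the power counting.

Write $\langle f\rangle=a\int LGf\,du$. In the $k$-conserving region $aL=\omega+2au+\cO(a^{3/2})$, and Gaussian integration gives
\begin{equation}\label{eq:mom}
 \langle1\rangle=1+\cO(a)\,,\quad
 2a\langle u\rangle=\sqrt{\pi a}-a\chi+\cO(a^{3/2})\,,\quad
 a\langle u^2\rangle=1+\cO(a^{1/2})\,.
\end{equation}
In the same way \eqref{eq:intJ} gives
\begin{equation}\label{eq:n}
 n\equiv\int J\,du=a\chi+2a\int_0^\infty G\,du+\cO(a^2)=\sqrt{\pi a}+\cO(a^{3/2})\,.
\end{equation}
This is the number of branchings from the $1/z$ term per unit of $\ln1/x$. Its leading value was found in \cite{Salam99}. Here we also need the absence of a term of order $a$.

\section{Asymptotic exponents}
\label{sec:exp}

The answer is expressed through the functions
\[
 \Omega_T(q)=2\int_0^1\frac{dz}{z}\,\ln_+(zTq)\,,\qquad
 \Psi_T(\gamma)=\int\frac{dq^2}{q^2}\,m_\gamma(q)\,\Omega_T(q)\,,
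\]
for $T=1$ and $T=1-z$. In particular $\Omega_1=\ln_+^2q$. For $q>1$ one has $m_\gamma=\sum_{j\ge0}c_j\,q^{-2\nu_j}$, with $\nu_j=j+1-\gamma$ and $c_j=[(1-\gamma)_j/j!]^2$. Integrating term by term,
\begin{equation}\label{eq:Psi}
 \Psi_1=\sum_{j\ge0}\frac{c_j}{2\nu_j^3}\,,\qquad
 \Psi_{1-z}=\sum_{j\ge0}\frac{c_j}{\nu_j^2}\,B(2\nu_j,2\nu_j+1)\,.
\end{equation}
At $\gamma=1/2$ the series are $4+0.0370+0.0045+\dots=4.044$ and $2+0.0019+\dots=2.002$. We now take the terms of \eqref{eq:sumrule} in turn.

\paragraph{Angular ordering.}
The integral of $\ell\rho$ is confined to the hard region, where $\rho$ equals $a\int_{p^2}^\infty m_\gamma\,dq^2/q^2$ up to $\cO(a^2)$. The Mellin transform of this in $p^2$ is $aM_\gamma(s)/s$. That of $\ell$ is $[M_{1-\gamma}(s)-1/s]/s$, for $-1<{\rm Re}\,s<0$. Parseval's formula and \eqref{eq:MM} then give, up to $\cO(a^3)$,
\begin{equation}\label{eq:c0}
 a\int\ell\rho\,du=-\frac{a^2}{2}\int_{0<{\rm Re}\,s<1-\gamma}\frac{ds}{2\pi i}\left[\frac{M_\gamma(s)}{s^3}-\frac1{s^4}\right]=-a^2\,\Psi_1\,.
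\end{equation}

\paragraph{Recoil.}
The terms $E_1$ and $E_3$ are also confined to the hard region. Up to $\cO(a^3)$ in $\omega$, one may therefore set $G$, $z^\omega$ and the form factors to $1$. The transform of $L$ is $M_{1-\gamma}(s)/s$, so for any $\beta>0$
\[
 \int\frac{dq^2}{q^2}\,[m_\gamma(\beta q)-1]\,L(v+y)
 =\int_{-\gamma<{\rm Re}\,s<0}\frac{ds}{2\pi i}\,\frac{(z/\beta)^{2s}}{s^3}=-2\ln_+^2\frac{\beta}{z}\,.
\]
Taking $\beta=1-z$ and $\beta=1$, one obtains
\begin{align}
 a\int LE_1\,du&=2a^2\int_0^1\frac{dz}{z}\left[\ln^2z-\ln_+^2\frac{1-z}{z}\right]=3\zeta_3\,a^2\,,\label{eq:c1}\\
 a\int LE_3\,du&=-2\sigma a^2\int_0^1\frac{dz}{1-z}\,\ln_+^2\frac{1-z}{z}=-3\sigma\zeta_3\,a^2\,.\label{eq:c3}
\end{align}
With $t=z/(1-z)$, both reduce to $\int_0^1dt\,\ln^2t/(1+t)=3\zeta_3/2$.

\paragraph{The choice of $T$.}
For $\tau=1$,
\[
 a\int LE_2\,du=\int dv\int_0^\infty dy\;\Pi\,(e^{-aD}-1)\,J_z(v)\,,\qquad \Pi=aL(v+y)\,e^{-\omega y}\Delta_0\,.
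\]
One may replace $e^{-aD}-1$ by $-aD$, at a cost $\cO(a^2n)=\cO(a^{5/2})$. One may also replace $J_z$ by $J$, since they differ only for hard $v$ and $y\sim1$, where $\Pi=\cO(a)$.

Write $aL=(\omega+2au_+)+a\ell+(a\chi-\omega)$. The first piece turns $\Pi$ into $-\partial_y(e^{-\omega y}\Delta_0)$, and the other two integrate to $\cO(a)$. Thus
\[
 \int_0^\infty\Pi\,dy=1+\cO(a)\,.
\]

Next split $D=D(0,q)-\delta D$. From \eqref{eq:D}, $D(0,q)=2\zeta_2+\Omega_{1-z}-\Omega_1$, so the first part contributes $-2\zeta_2an-a^2(\Psi_{1-z}-\Psi_1)$. The second obeys $0\le\delta D\le2\Li(z)$, with equality on the right for $q<1$. It restricts $y$ to be of order one, where $\Pi\simeq aL(v)$ and hard $v$ is suppressed by $\cO(a)$. It therefore contributes $4a^2\langle1\rangle\int_0^1\Li(z)\,dz/z$. Using \eqref{eq:mom} and \eqref{eq:n},
\begin{equation}\label{eq:c2}
 a\int LE_2\,du=\tau\Big[-2\zeta_2\sqrt\pi\,a^{3/2}+(4\zeta_3+\Psi_1-\Psi_{1-z})\,a^2\Big]+\cO(a^{5/2})\,.
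\end{equation}

\paragraph{Soft emissions.}
Equation \eqref{eq:profile} implies $z^\omega G(v)=G(u)\,\Delta_0^{-1}H(v)/H(u)$. The ratio of $H$'s affects $\omega$ only at $\cO(a^{5/2})$, so
\[
 a\int LE_4\,du=2a\sigma\int_0^1\frac{dz}{1-z}\,\big\langle\Delta^\eta/\Delta_0-1\big\rangle+\cO(a^{5/2})\,.
\]
For $\eta=0$ one expands $1/\Delta_0=e^{2auy-ay^2}$, and \eqref{eq:mom} gives the average as $y(\sqrt{\pi a}-a\chi)+ay^2$. For $\eta=1$ the average is $-2\tau a[\zeta_2-\Li(z)]$. The integrals of $y$, $y^2$ and $\zeta_2-\Li(z)$ with $dz/(1-z)$ are $\zeta_2$, $2\zeta_3$ and $2\zeta_3$. To the same accuracy, then,
\begin{equation}\label{eq:c4}
 a\int LE_4\,du=\sigma(1-\eta)\Big[2\zeta_2\sqrt\pi\,a^{3/2}+(4\zeta_3-2\zeta_2\chi)\,a^2\Big]-8\sigma\eta\tau\,\zeta_3\,a^2\,.
\end{equation}

\paragraph{Results.}
Adding \eqref{eq:c0}--\eqref{eq:c4}, with $2\zeta_2\sqrt\pi=\pi^{5/2}/3=5.831$, one finds
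\begin{equation}\label{eq:result}
 \boxed{\;\omega(\gamma)=a\chi(\gamma)+\kappa\,\frac{\pi^{5/2}}{3}\,a^{3/2}+a^2\chi_1(\gamma)+\cO(a^{5/2})\,,\qquad \kappa=\sigma(1-\eta)-\tau\;}
\end{equation}
with $\chi_1$ given in table~\ref{tab:res}. The minimum lies at $\gamma=1/2+\cO(a)$. Its displacement changes the exponent only at $\cO(a^3)$, so the third row gives \eqref{eq:main}.

\begin{table}[t]
\centering
\begin{tabular}{llrlr}
 soft emissions & version & $\kappa$ & $\chi_1(\gamma)$ & $\chi_1(1/2)$\\ \hline
 omitted & $(1-z)\to1$ & $0$ & $-\Psi_1$ & $-4.04$\\
 omitted & $T=1$ & $0$ & $3\zeta_3-\Psi_1$ & $-0.44$\\
 omitted & $T=1-z$ & $-1$ & $7\zeta_3-\Psi_{1-z}$ & $6.41$\\
 added & $T=1$ & $+1$ & $4\zeta_3-2\zeta_2\chi-\Psi_1$ & $-8.36$\\
 added & $T=1-z$ & $0$ & $8\zeta_3-2\zeta_2\chi-\Psi_{1-z}$ & $-1.51$\\
 multiplied & $T=1$ & $0$ & $-\Psi_1$ & $-4.04$\\
 multiplied & $T=1-z$ & $-1$ & $-4\zeta_3-\Psi_{1-z}$ & $-6.81$
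\end{tabular}
\caption{The coefficients in \eqref{eq:result}. The first three rows are the versions compared in \cite{talk}.}
\label{tab:res}
\end{table}

In rows 1, 2 and 6 the error is only $\cO(a^3)$. There $E_2=0$, while $E_4$ either vanishes or is proportional to $a[H(v)-H(u)]$. Nothing then generates the $\cO(a^{3/2})$ term of $H'$ in \eqref{eq:flux}, and every correction is confined to the hard region.

The half-integer power has a simple origin. With $T=1-z$, each $k$-conserving branching acquires a factor $e^{-2\zeta_2a}$ which real emission does not compensate. There are $\sqrt{\pi a}$ such branchings per unit of $\ln1/x$, rather than $\cO(a)$. An incomplete real--virtual cancellation was identified qualitatively in \cite{BMSS98}, but was counted there as NLL.

If the exponent is forced into the form \eqref{eq:75}, the apparent coefficient of $a^2$ is $-5.83/\sqrt a+6.41+\cO(\sqrt a)$. This passes through $-75$ near $a=0.005$ and has no limit as $a\to0$. A collinear cutoff reduces $n$, which accounts qualitatively for the observation in \cite{BMSS98} that raising the cutoff makes the growth faster.

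The first row can be compared with the findings of \cite{BMSS97}. The correction is finite at $\gamma=0$, where $\Psi_1=\zeta_3/2$. Since $\Psi_1$ is positive and increasing, the minimum is lowered and moves to larger $\gamma$. All three features were seen there.

\section{The full NLL kernel}
\label{sec:nll}

Now let the coupling run, with $a=\asb(k^2)$, and let it be frozen at some low scale. The NLL kernel appropriate to evolution in $x$ is given in eqs.~(11), (14), (21) and (22) of \cite{FL}. Acting on $(k'^2/k^2)^{\gamma-1}$ it gives $a\chi+a^2\chi_1^{\rm NLL}$, where
\begin{equation}\label{eq:FL}
 \chi_1^{\rm NLL}=-\frac b2(\chi^2+\chi')+K\chi+\frac32\zeta_3-\frac14\chi''-\frac12\chi\chi'+\int_0^\infty dt\,t^{\gamma-1}R(t)\,.
\end{equation}
The constants are
\[
 b=\frac{11}{12}-\frac{n_f}{6N_c}\,,\qquad K=\frac{67}{36}-\frac{\pi^2}{12}-\frac{5n_f}{18N_c}\,,\qquad \xi=1+\frac{n_f}{N_c^3}\,,
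\]
and the regular part of the kernel is
\begin{align*}
 R(t)={}&\frac{\pi^2/12+\Li(\min(t,1/t))}{1+t}-\frac{\xi}{128}\left[2+\ln t+\frac{2-\ln t}{t}\right]\\
 &-\left[\frac34+\xi\left(\frac3{16}-\frac{(1+t)^2}{128\,t}\right)\right]\int_0^\infty\frac{d\lambda}{1+\lambda^2t}\,\ln\left|\frac{1+\lambda}{1-\lambda}\right|.
\end{align*}

One cannot simply attach this correction to each real emission. A weight $1+aw$, with $w\to w_0\neq0$ at small $q_t$, would by \eqref{eq:n} shift $\omega$ by $w_0\sqrt\pi\,a^{3/2}$. Whatever survives at small $q_t$ has to enter the real and virtual terms alike. One must also remove the NLL terms that the CCFM equation already contains, and these are now known.

We therefore start from row 6 of the table, and use the coupling $\alpha(q)=\asb(q^2)[1+K\asb(q^2)]$ of \cite{CMW}. The matched equation is
\begin{equation}\label{eq:matched}
 p\,\partial_p\cA=2\int_0^1dz\left[\,\overline{\left(\frac{\alpha(q)\,e^{aw}}{z}+\frac{\alpha(q_t)}{1-z}\right)\tilde\Delta\;\cA(x/z,k',q)}-\frac{\alpha(q_t)}{1-z}\,\cA(x,k,p)\right],
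\end{equation}
where $q=p/z$ and $q_t=(1-z)q$ in all terms, and
\begin{align}
 \ln\tilde\Delta&=-\int_z^1\frac{dz'}{z'}\left[\int\frac{dq'^2}{q'^2}\,\alpha(q')\,\Theta(k-q')\,\Theta(q'-z'q)-\frac32\zeta_3\,a^2\right],\\
 w&=-\frac12\ln\frac{k'^2}{k^2}\,\ln\frac{q_t^2}{k^2}+\frac{q_t^2}{k^2}\,R\!\left(\frac{k'^2}{k^2}\right)+\ln_+^2\frac{q_t}{k}\,.\label{eq:w}
\end{align}
The function $w$ vanishes as $q_t\ln q_t$ for $q_t\to0$. It is bounded above, because $R(t)\simeq(3/4+\xi/6)\ln t$ at small $t$, $R(t)=R(1/t)/t$, and $w\simeq-\ln^2(q_t/k)$ at large $q_t$. All branching weights are positive, and the last term of \eqref{eq:matched} exponentiates into a Sudakov form factor as usual.

To verify the matching, write $\cA=x^{-\omega}F(k,p)$, with no assumption of scaling in $k$. Define
\[
 \tilde\omega=\omega-\tfrac32\zeta_3a^2\,,\qquad
 V(u)=\Theta(k-p)\int_{p^2}^{k^2}\frac{dq^2}{q^2}\,\alpha(q)\,.
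\]
As before, set $-\partial_uF=\rho+E$, where $\rho$ is the $1/z$ term with $q_t$ replaced by $q$, and let $N(k)=\int\rho\,du$. Equation \eqref{eq:rho} holds with $\omega+2au_+$ replaced by $\tilde\omega+V$, and with $J=2\alpha(q)\,\overline{e^{aw}F(|\vec k+\vec q\,|,q)}$. Integrating it over $u$, and using $V'=2\alpha$ for $u>0$, gives the exact relation
\begin{equation}\label{eq:op}
 \tilde\omega N(k)=\int\frac{d^2q}{\pi q^2}\,\alpha(q)\Big[e^{aw}F(|\vec k+\vec q\,|,q)-\Theta(k-q)F(k,q)\Big]+\int VE\,du\,.
\end{equation}

In the $k$-conserving region, the analogue of \eqref{eq:flux} is solved by $F\propto\exp(-\tilde\omega u-\int_0^uV)$. This satisfies $z^\omega\tilde\Delta\,F(k,q)=F(k,p)$ identically, so the real and virtual soft terms cancel at each $z$, whatever the value of $\alpha(q_t)$. Consequently $E$ falls as a power of $p/k$. Since $w\to0$, the square bracket in \eqref{eq:op} likewise falls as a power of $q/k$. Only the hard region is left, where $F=N+\cO(a)$, and the right-hand side can be expanded in $a$ through second order without meeting half-integer powers.

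First put $F=N$ in the integral over $q$, and let it act on $N=(k^2)^{\gamma-1}$. Use $\alpha(q)=a+a^2[K-b\ln(q^2/k^2)]+\cO(a^3)$. By \eqref{eq:Mexp}, the coupling supplies
\[
 a\chi+a^2\left[K\chi-\tfrac b2(\chi^2+\chi')\right].
\]
The first term of \eqref{eq:w} supplies $a^2$ times
\[
 -\tfrac12\,\partial_\gamma\partial_s\,[M_\gamma(s)-1/s]_{s=0}=-\tfrac12\chi\chi'-\tfrac14\chi''\,.
\]
The second supplies the integral of $R$ in \eqref{eq:FL}, and the third supplies $+a^2\Psi_1$.

There remain the terms in $F-N$ and in $VE$. They are explicitly of order $a^2$, so in them one may fix the coupling and drop $w$, $K$ and the shift of $\omega$. They then coincide with the correction calculated for row 6, namely $-a^2\Psi_1$. This cancels the third term of \eqref{eq:w}. Restoring the $\frac32\zeta_3a^2$ contained in $\tilde\omega$, the total is
\begin{equation}
 a\chi(\gamma)+a^2\chi_1^{\rm NLL}(\gamma)+\cO(a^3)
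\end{equation}
for every $\gamma$. Thus $N(k)$ obeys the azimuthally averaged NLL BFKL equation, up to an inhomogeneous term fixed by the initial condition.

\section{Conclusions and outlook}

Changes to the CCFM equation that are of relative order $\asb$ in each branching need not be NLL. If they persist for $k$-conserving emissions, they enter the exponent at order $\asb^{3/2}$. This is the case for the choice $T=1-z$ of \cite{talk}, whose leading effect therefore has no counterpart in the NLL kernel. It is also the case, at fixed coupling and without a cutoff, for the widely used splitting function $\Delta/z+1/(1-z)$ with $T=1$. The two effects cancel when combined, and both are absent for $\Delta/[z(1-z)]$ with $T=1$.

Equation \eqref{eq:matched} answers, for the inclusive evolution, the question of how to incorporate the NLL kernel. It keeps angular ordering, soft emissions and positive weights, so the method of associated quantities \cite{talk} can be applied to it as it stands.

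The matching does not establish NLL accuracy for final states or for non-zero conformal spin. Nor does it fix the terms of order $\asb^3$, which are likely to matter at realistic couplings. Whether \eqref{eq:matched} describes $F_2$ and the transverse energy flow is a question for a numerical study, which has not been attempted here.

\end{document}
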